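# A short proof of the limit theorem for plug-in estimators in the current status continuous mark model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groeneboom, Jongbloed and Witte derived the pointwise limit laws of two kernel estimators in the current status continuous mark model. We give a one-page proof based on a single change of variables. It needs only one-variable Taylor expansions and no covariance matrix, delta method or integration by parts. It also shows that the printed statement for the second estimator needs a correction, and it gives the exact condition under which the printed limit laws hold.

## 1. Introduction

### The model and the estimators

Let $(X,Y)$ have a density on $[0,\infty)^2$ and distribution function $F$. Let $T$ be independent of $(X,Y)$, with density $g$. For $n$ independent copies we observe $T_i$, $\Delta_i=1\{X_i\le T_i\}$ and $\Delta_iY_i$. Fix $t,z>0$. The aim is to estimate $p=F(t,z)$.

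Let $K$ be a probability density on $[-1,1]^2$, with first marginal $k(u)=\int K(u,v)\,dv$. The bandwidths are $a=c_1n^{-1/5}$ and $b=c_2n^{-\beta}$, where $c_1,c_2,\beta>0$. Put

$$
\hat g=\frac1{na}\sum_{i=1}^n k\Big(\frac{t-T_i}{a}\Big),\qquad
\hat F^{(1)}=\frac1{na\,\hat g}\sum_{i=1}^n\Delta_i\,1\{Y_i\le z\}\,k\Big(\frac{t-T_i}{a}\Big),
$$

$$
\hat F^{(2)}=\frac1{nab\,\hat g}\sum_{i=1}^n\Delta_i\int_\ell^z K\Big(\frac{t-T_i}{a},\frac{y-Y_i}{b}\Big)\,dy,
$$

with $0/0=0$. We treat both $\ell=0$ and $\ell=-\infty$. The definition in [1] has $\ell=0$, while the calculation there is the one for $\ell=-\infty$.

### Previous results

The main result of Groeneboom, Jongbloed and Witte [1] is the limit law of both estimators. It consists of three statements. All references to [1] are to its arXiv version.

- **Theorem 3** is the asymptotic normality of $\hat F^{(1)}$. Its proof uses five moment expansions, the bivariate Lindeberg–Feller theorem and the delta method.
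- **Theorem 4** gives the limit of $n^{2/5}(\hat F^{(2)}-\hat F^{(1)})$. Its proof splits the marks into three ranges, expands the observation density in both variables, and evaluates six triple integrals.
- **Corollary 5** combines these into the asymptotic normality of $\hat F^{(2)}$.

Later work on the model [2, 3] cites this result. I know of no later proof or correction.

A second known route is through conditional distribution functions. The estimator $\hat F^{(1)}$ is of Nadaraya–Watson type. For a product kernel and $\ell=-\infty$, $\hat F^{(2)}$ is its version with a smoothed response; see Hansen [4] and Li and Racine [5] for such estimators. The standard argument centres the numerator and applies a scalar central limit theorem. It handles the smoothed response by integrating by parts and expanding its first two conditional moments.

### What is new

We view both arguments of the kernel as random perturbations and work with the hidden pair $(X,Y)$. Both estimators then become kernel averages of indicators, and one lemma with a two-line proof applies to every such average.

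The two indicators agree outside an event of vanishing probability, which settles the variance of their difference. The mean of the difference is an increment of $F$, which settles the bias. Compared with [1], this removes the covariance matrix, the delta method, the observation density and the triple integrals. Compared with the second route, it removes the integration by parts, the second-moment expansion of the smoothed response and the restriction to product kernels.

Theorem 3 of [1] is proved as printed, under weaker hypotheses. Theorem 4 and Corollary 5 are **false as literally printed**, because their proof uses three facts that are not among the hypotheses. We prove them under a condition (N) which those facts imply. For $\beta\ge1/5$ this condition is also necessary, so our theorem covers every case in which the printed limit laws are true.

Three ingredients are classical: centring the numerator of a ratio, the characteristic function proof of the central limit theorem, and reading kernel smoothing as added noise, as in the smoothed bootstrap [6]. No result of [1]–[6] is used.

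## 2. The theorem

Let $(U,V)$ have density $K$, independently of everything else, and put $S=t-aU$. We assume throughout that

$$
g \text{ is continuous at } t,\qquad g(t)>0,\qquad \kappa:=\sup k<\infty,\qquad EU=EV=0 .
$$

Derivatives of $F$ written without arguments are evaluated at $(t,z)$. Where the derivatives exist, define

$$
\mu=\tfrac12c_1^2\,EU^2\Big\{\partial_1^2F+\frac{2g'(t)\,\partial_1F}{g(t)}\Big\},\qquad
\sigma^2=\frac{p(1-p)}{c_1g(t)}\int k^2,\qquad
\nu=\tfrac12c_2^2\,EV^2\,\partial_2^2F .
$$

Put $h(s)=g(s)\,\partial_2F(s,z)$, and define two deterministic sequences:

$$
L_n=E\big[g(S)F(S,\ell-bV)\big],\qquad M_n=b\,E\big[V h(S)\big].
$$

The first is the mass smoothed below $\ell$. The second comes from dependence between $U$ and $V$. Our condition is

$$
L_n+M_n=o(a^2+b^2). \tag{N}
$$

Note that $L_n=0$ if $\ell=-\infty$, and that $M_n=0$ for every product kernel. Section 4 treats other cases.

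**Theorem.** Let $D_n=n^{2/5}(\hat F^{(2)}-\hat F^{(1)})$.

**(a)** If $g$ is differentiable at $t$ and $F(\cdot,z)$ is twice differentiable at $t$, then
$$n^{2/5}(\hat F^{(1)}-p)\rightsquigarrow \mathcal N(\mu,\sigma^2).$$

**(b)** If $\partial_2^2F$ exists and is continuous near $(t,z)$, then

$$
\hat g\,D_n=n^{2/5}\Big\{\tfrac12b^2g(t)\,EV^2\,\partial_2^2F+o(b^2)-L_n-M_n\Big\}+o_P(1). \tag{1}
$$

If (N) also holds, then, in probability,

- $D_n\to0$ for $\beta>1/5$;
- $D_n\to\nu$ for $\beta=1/5$;
- $|D_n|\to\infty$ for $\beta<1/5$, provided $\partial_2^2F\ne0$.

**(c)** Under the smoothness hypotheses of (a) and (b), and under (N), $n^{2/5}(\hat F^{(2)}-p)$ converges in law to $\mathcal N(\mu,\sigma^2)$ for $\beta>1/5$, and to $\mathcal N(\mu+\nu,\sigma^2)$ for $\beta=1/5$.

## 3. Proof

For a measurable function $\varphi(s,v,x,y)$ with $|\varphi|\le1$, possibly depending on $n$, put

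$$
W(\varphi)=\frac1a\int K\Big(\frac{t-T}{a},v\Big)\varphi(T,v,X,Y)\,dv .
$$

Let $\bar W(\varphi)$ be the average of $W(\varphi)$ over the $n$ copies of $(T,X,Y)$.

**Lemma.** With $\varphi$ evaluated at $(S,V,X,Y)$ on the right-hand sides,

$$
E\,\bar W(\varphi)=E\big[g(S)\varphi\big],\qquad
\operatorname{Var}\bar W(\varphi)\le\frac{\kappa}{na}\,E\big[g(S)|\varphi|\big].
$$

*Proof.* For the mean, integrate over $T$ against $g(s)\,ds$ and substitute $s=t-au$. For the variance, $|W(\varphi)|\le W(|\varphi|)\le\kappa/a$, so $EW(\varphi)^2\le(\kappa/a)\,EW(|\varphi|)$. ∎

Consider the two indicators

$$
I=1\{x\le s,\ y\le z\},\qquad J=1\{x\le s,\ \ell<y+bv\le z\}.
$$

After the substitution $y=Y_i+bv$ in $\hat F^{(2)}$, the definitions read

$$
\hat g=\bar W(1),\qquad \hat g\,\hat F^{(1)}=\bar W(I),\qquad \hat g\,\hat F^{(2)}=\bar W(J).
$$

The lemma with $\varphi=1$ and Chebyshev's inequality give $\hat g\to g(t)$ in probability. Since $|U|,|V|\le1$, all Taylor remainders below are uniform in $(U,V)$.

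**Proof of (a).** The variable $n^{2/5}\hat g\,(\hat F^{(1)}-p)$ is a sum of $n$ independent copies of $\xi=n^{-3/5}W(I-p)$. By Taylor's formula,

$$
g(S)\{F(S,z)-p\}=\big\{g(t)-aUg'(t)+o(a)\big\}\big\{-aU\,\partial_1F+\tfrac12a^2U^2\,\partial_1^2F+o(a^2)\big\}.
$$

Since $EU=0$, the lemma gives

$$
nE\xi=n^{2/5}E\big[g(S)\{F(S,z)-p\}\big]\to g(t)\mu .
$$

The indicator $I$ does not involve $v$, and $(I-p)^2=(1-2p)I+p^2$. So the substitution $s=t-au$ also gives

$$
nE\xi^2=c_1^{-1}E\big[k(U)g(S)\{(1-2p)F(S,z)+p^2\}\big]\to g(t)^2\sigma^2 .
$$

Finally $|\xi|\le\kappa c_1^{-1}n^{-2/5}$, so $nE|\xi|^3\to0$. Hence, for every real $\theta$,

$$
\big(Ee^{i\theta\xi}\big)^n=\Big(1+\frac{i\theta g(t)\mu-\frac12\theta^2g(t)^2\sigma^2+o(1)}{n}\Big)^n
\to e^{\,i\theta g(t)\mu-\theta^2g(t)^2\sigma^2/2}.
$$

The sum therefore converges in law to $\mathcal N(g(t)\mu,g(t)^2\sigma^2)$. Divide by $\hat g$ and apply Slutsky's lemma.

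**Proof of (b).** We have $\hat gD_n=n^{2/5}\bar W(J-I)$. The indicators agree unless $Y\le b$ or $|Y-z|\le b$, and the probability of this event tends to zero. By the lemma, $\operatorname{Var}\bar W(J-I)=o(n^{-4/5})$, and

$$
\hat gD_n=n^{2/5}\Big\{E\big[g(S)\{F(S,z-bV)-F(S,z)\}\big]-L_n\Big\}+o_P(1). \tag{2}
$$

Taylor's formula in the second variable gives

$$
F(S,z-bV)-F(S,z)=-bV\,\partial_2F(S,z)+\tfrac12b^2V^2\,\partial_2^2F+o(b^2).
$$

Inserting this in (2) proves (1). The three limits follow because $n^{2/5}a^2=c_1^2$, while $n^{2/5}b^2$ tends to $0$, $c_2^2$ and $\infty$ in the respective cases.

**Proof of (c).** Add (a) and (b), using Slutsky's lemma. ∎

## 4. The statements of [1]

The kernel conditions (K.1)–(K.3) of [1] require $k$ to be the first marginal of $K$, both kernels to be continuous with supports $[-1,1]$ and $[-1,1]^2$, and $k$ to be symmetric. They also require $EU=EV=0$ and $EU^2=EV^2$. These conditions imply our assumptions on the kernel. The constants $\mu_1,\mu_2,\sigma^2$ of [1] are our $\mu,\mu+\nu,\sigma^2$.

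Theorem 3 of [1] assumes that $\partial_1^2F$ and $g''$ are continuous near the point, that $g(t)>0$ and that $\mu\neq0$. It is therefore contained in (a), which needs neither $g''$ nor $\mu\ne0$.

Parts (b) and (c) are Theorem 4 and Corollary 5 with (N) added. The printed proof of Theorem 4 uses the following three facts.

- **(P1)** No mass is smoothed below the lower limit. For all marks at most $z-b$, the proof replaces the integral of the kernel over $[0,z]$ by its integral over $\mathbb R$. This amounts to taking $\ell=-\infty$.
- **(P2)** The function $h$ is differentiable at $t$. The proof expands it in the time variable.
- **(P3)** $E[UV]=0$. The proof attributes this to (K.3), which does not imply it.

**These facts imply (N).** Under (P1), $L_n=0$. Under (P2), $h(S)=h(t)-aUh'(t)+o(a)$, so

$$
M_n=-ab\,h'(t)\,E[UV]+o(ab). \tag{3}
$$

This is $o(a^2+b^2)$ if (P3) holds, and also whenever $\beta\ne1/5$.

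**Less is enough.** For $\ell=0$ we have $L_n=O(P(Y\le b))$. This is $o(a^2+b^2)$ if $P(Y\le y)=o(y^2)$ as $y\downarrow0$, or if $Y$ has a bounded density and $\beta>2/5$. If $E[V\mid U]=0$, then $M_n=0$ without (P2). The appendix shows that under the hypotheses of Corollary 5, (P2) can be dropped for every kernel.

**For $\beta\ge1/5$, (N) is necessary.** In this range (N) says that $r_n=n^{2/5}(L_n+M_n)\to0$. By (1), the limit of $D_n$ stated in (b) forces this.

Next suppose that the limit law in (c) holds, and let $Z$ have that law. Then $n^{2/5}\hat g(\hat F^{(2)}-p)\rightsquigarrow g(t)Z$. By (a) and (1), the same sequence shifted by $r_n$ also converges in law to $g(t)Z$. Tightness shows that $r_n$ is bounded. No probability law is invariant under a nonzero shift, so $r_n\to0$.

## 5. Why a correction is needed

The following examples are not part of the proof. Each satisfies all the printed hypotheses of Theorem 4 of [1] and violates just one of (P1)–(P3). Those hypotheses require $g$ to be differentiable only on the interior of the support of $X$.

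Throughout, $\ell=0$ and $k(u)=\frac34(1-u^2)_+$, so that $EU^2=1/5$. Let $F^*$ be the distribution function on the unit square given by $F^*(x,y)=\frac12xy(x+y)$.

**Example 1: failure of (P1).** Take the simulation model of [1], namely $F=F^*$, $g(s)=2s$ on $[0,1]$, $t=z=\frac12$ and $K(u,v)=k(u)k(v)$. Then $M_n=0$, and

$$
L_n\sim b\,g(t)\,\frac{t^2}{2}\,E\max(-V,0)=\frac{3b}{128}.
$$

By (1), $D_n\to-\infty$ in probability for every $\beta<2/5$. This contradicts Theorem 4 and Corollary 5 for $1/5\le\beta<2/5$. For the values $n=5000$ and $b=\frac12n^{-1/3}$ used in [1], the leading shift is about $-0.02$, while $\sigma\approx0.36$. It would be hard to see in a simulation.

The clause for $\beta<1/5$ can also fail. Keep $g,t,z,K$, and let $X$ be uniform on $[0,1]$ and independent of $Y$. Let the distribution function of $Y$ equal $y^2$ for small $y\ge0$ and have second derivative $1$ near $z$. For large $n$, both terms in the braces of (2) equal $\frac12b^2EV^2\,E[Sg(S)]$. Hence $D_n\to0$ in probability for every $\beta>0$.

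**Example 2: failure of (P3).** Take $F(x,y)=F^*(x,y-1)$ and $z=\frac32$, so that $L_n=0$ for large $n$. Keep $g(s)=2s$ and $t=\frac12$, and let

$$K(u,v)=k(u)k(v)(1+uv).$$

Both marginals equal $k$, but $E[UV]=1/25$. Here $h(s)=s^3+s^2$, so $h'(t)=7/4$. For $\beta=1/5$, (1) and (3) give $D_n\to\nu+7c_1c_2/100$ instead of $\nu$. This also contradicts Corollary 5.

**Example 3: failure of (P2).** Keep $F$ and $z$ from Example 2. Take $t=2$, the density $g(s)=C(1+|s-2|^{1/2})$ on $[0,3]$, and

$$K(u,v)=k(u)k(v)\{1+v(u^2-\tfrac15)\}.$$

Both marginals equal $k$, $E[UV]=0$, and $h=g$ near $t$. Therefore

$$
M_n=\frac C5\,a^{1/2}b\int|u|^{1/2}\big(u^2-\tfrac15\big)k(u)\,du=\frac{16C}{1925}\,a^{1/2}b .
$$

For $\beta=1/4$, (1) gives $D_n\to-\infty$ instead of $0$.

## Appendix. Corollary 5 does not need (P2)

This supplement matters only when $E[V\mid U]\not\equiv0$ and $h$ is not differentiable, a case the argument in [1] does not reach. Corollary 5 inherits the hypotheses of Theorems 3 and 4, which imply those below.

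**Proposition.** Suppose that $\partial_1^2F$ and $\partial_2^2F$ are continuous near $(t,z)$ and that $g$ is differentiable at $t$. If $E[UV]=0$ or $\beta\ne1/5$, then $M_n=o(a^2+b^2)$.

*Proof.* Put $q(s)=\partial_2F(s,z)$, which is nondecreasing in $s$. All estimates are uniform in $|s-t|\le\delta$ as $\delta\downarrow0$. By continuity of $\partial_2^2F$,

$$
q(s)=\frac{F(s,z+\delta)-F(s,z-\delta)}{2\delta}+o(\delta).
$$

By continuity of $\partial_1^2F$, the second derivative of this quotient in $s$ is $o(1/\delta)$. So $q$ is within $o(\delta)$ of an affine function. Evaluating at $t$ and $t+\delta$ gives

$$
q(s)=q(t)+B_\delta(s-t)+o(\delta),\qquad B_\delta=\frac{q(t+\delta)-q(t)}{\delta}.
$$

Taking $s=t+\delta/2$ shows that $|B_{\delta/2}-B_\delta|\le1$ for all $\delta\le\delta_0$, for some $\delta_0>0$. Since $q$ is monotone, $B_\delta$ is bounded on $[\delta_0/2,\delta_0]$. Repeated halving gives $B_\delta=O(\log(1/\delta))$.

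Now take $\delta=a$. Then $h(S)=h(t)-aU\{g'(t)q(t)+g(t)B_a\}+o(a)$, and so

$$M_n=E[UV]\,O(ab\log n)+o(ab).$$

The claim follows because $ab/(a^2+b^2)=O(n^{-|\beta-1/5|})$. ∎
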